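\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\grk}{\mathfrak{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\art}{art}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
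\numberwithin{equation}{section}

\title[A short proof of optimal spinor selectivity]{A short proof of optimal spinor selectivity for quaternion Bass orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\scrG$ be a genus of Bass orders in a quaternion algebra over a number field, and let $B$ be a quadratic order. Under a hypothesis at the dyadic primes, Peng and Xue determined when $B$ is optimally spinor selective for $\scrG$. We give a short proof of their theorem. Each local embedding yields a solution of a norm equation $s(1-s)=-b\Nm(z/\theta)$; the valuation of $s(1-s)$ tells whether the embedding is optimal, and the norm residue symbol of $s$ gives its effect on the spinor genus. No classification of Bass orders, description of their normalizers, or count of embeddings is needed. The same equation also removes the dyadic hypothesis.
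\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ with ring of integers $O_F$, a quaternion $F$-algebra $A$, and a quadratic field extension $K/F$ that embeds into $A$. Let $B$ be an order in $K$, and let $\scrG$ be a \emph{genus} in $A$, that is, a class of everywhere locally isomorphic orders. An $F$-embedding $\varphi\colon K\to A$ is an \emph{optimal embedding} of $B$ into an order $\calO$ if $\varphi^{-1}(\calO)=B$. The genus is a finite union of spinor genera, and this leads to the following question.

\begin{que}\label{que}
If $B$ embeds optimally into one member of $\scrG$, does it embed optimally into a member of each spinor genus in $\scrG$?
\end{que}

When the answer is negative, $B$ is called \emph{optimally spinor selective}. Unless $A$ is totally definite, spinor genera are just isomorphism classes.

Selectivity for embeddings that need not be optimal goes back to Chevalley \cite{Che}. It was settled for maximal quaternion orders by Chinburg and Friedman \cite{CF}, and for Eichler orders by Guo and Qin \cite{GQ} and by Chan and Xu \cite{CX}. Optimal embeddings into Eichler orders were treated by Maclachlan \cite{Mac} for square-free level, and by Arenas, Arenas-Carmona and Contreras \cite{AAC} and Voight \cite[Chapter~31]{Voi} for any level. Xue and Yu \cite[Theorem~2.15]{XY} reduced Question~\ref{que} for an arbitrary genus to a local problem at the primes of Eichler invariant zero. Peng and Xue \cite{PX} solved this problem for Bass orders, with a restriction at the dyadic primes. Their result is Theorem~\ref{thm:main} below.

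The proof in \cite{PX} draws on Brzezinski's \cite{Brz90} explicit bases of Bass orders, his description of their normalizers, his recursion along chains of overorders, and his formulas for embedding numbers. It ends with separate calculations in the split and division algebras. The proof given here uses just one property of a local Bass order: it contains a maximal quadratic order. Beyond that we need only class field theory and textbook facts about quaternion algebras, and we assume no earlier selectivity theorem, not even for Eichler orders. The key step is Proposition~\ref{prop:sign}, which handles all levels and conductors, and both local algebras, at once. It also accounts for the exceptional residue fields in the theorem: $\mathbb{F}_3$ and $\mathbb{F}_5$ are the finite fields of odd order in which $1$ is not a sum of two nonzero squares.

Several of the ingredients are borrowed. The adelic argument in \S\ref{sec:step1} is the usual one; compare \cite{AAC,Voi,XY}. Treating an order as a module over a maximal quadratic suborder is the approach of Hijikata, Pizer and Shemanske \cite{HPS} and of \cite{Brz90}. Our parameter $s$ is a form of the invariant of double cosets in $K^\times\backslash A^\times/K^\times$ used by Jacquet \cite{Jac}. The conjugating element in \S\ref{sec:step2} is the quaternionic counterpart of the reflection that exchanges two vectors of equal length, a standard device for computing spinor norms. Finally, optimal embeddings correspond to primitive representations by ternary lattices. Representations by ternary spinor genera were studied by Schulze-Pillot \cite{SP}, and primitive ones by Earnest, Hsia and Hung \cite{EHH}. The local computations of \cite{EHH} therefore overlap with ours, including some dyadic cases of \S\ref{sec:dyadic}; we do not use them and have not compared the two case by case.

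The theorem is stated in \S\ref{sec:main}. In \S\ref{sec:bass} we put the relevant local orders into a normal form, and in \S\ref{sec:proof} we prove the theorem. The dyadic restriction is lifted in \S\ref{sec:dyadic}, on which the earlier sections do not depend.

\medskip
\textbf{Notation.} Orders are $O_F$-orders of full rank. The standard involution, reduced trace and reduced norm of $A$ are $x\mapsto\bar x$, $\Tr$ and $\Nr$, and the norm of a quadratic algebra is $\Nm$. A subscript $\grp$ denotes completion at a finite prime, whose valuation and residue field are $\nu_\grp$ and $\grk_\grp$. We put $\wh X=X\otimes_\Z\wh\Z$, and write $\calN(\cdot)$ for normalizers and $\Emb(B,\calO)$ for the set of optimal embeddings.

\section{Basic notions and the main theorem}\label{sec:main}

Fix $\calO\in\scrG$. The members of $\scrG$ are the orders $\calO_x:=A\cap x\wh\calO x^{-1}$ with $x\in\wh A^\times$. The \emph{spinor genus} of $\calO$ consists of the orders $\calO_{ax}$ with $a\in A^\times$ and $\Nr(x)=1$.

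\begin{defn}
Put $\Delta(B,\calO)=1$ if $B$ embeds optimally into some order in the spinor genus of $\calO$, and call that spinor genus \emph{optimally selected}. Otherwise put $\Delta(B,\calO)=0$. The order $B$ is \emph{optimally spinor selective} for $\scrG$ if $\Delta(B,\cdot)$ takes both values on $\scrG$.
\end{defn}

The \emph{spinor genus field} $\Sigma=\Sigma_\scrG$ is the abelian extension of $F$ whose Artin map $\art\colon\wh F^\times\twoheadrightarrow\Gal(\Sigma/F)$ has kernel $\Nr(A^\times)\Nr(\calN(\wh\calO))$. Its Galois group is killed by $2$. Put
\[
\rho(\calO_x,\calO_y):=\art(\Nr(x^{-1}y)).
\]
Then $\calO'\mapsto\rho(\calO,\calO')$ induces a bijection from the set of spinor genera in $\scrG$ onto $\Gal(\Sigma/F)$; see \cite[Propositions~1.2 and 1.8]{Brz83}.

Let $n_\grp(\calO)$ be the exponent of $\grp$ in the reduced discriminant of $\calO$, and define $i_\grp(B)$ by $B_\grp=O_{F_\grp}+\grp^{i_\grp(B)}O_{K_\grp}$. The \emph{Eichler invariant} $e_\grp(\calO)$ is zero precisely when $\calO_\grp$ modulo its Jacobson radical is $\grk_\grp$. Its other values play no role here. Bass orders are defined in \S\ref{sec:bass}.

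\begin{thm}[Peng--Xue \cite{PX}]\label{thm:main}
Let $\scrG$ be the genus of a Bass order $\calO$ such that
\begin{equation}\label{eq:dyadic}
n_\grp(\calO)=2\quad\text{for each dyadic prime $\grp$ with $e_\grp(\calO)=0$,}
\end{equation}
and assume that $\Emb(B_\grp,\calO_\grp)\neq\emptyset$ for all $\grp$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The order $B$ is optimally spinor selective for $\scrG$ if and only if $K\subseteq\Sigma_\scrG$ and each nondyadic prime $\grp$ that ramifies in $K$ and has $e_\grp(\calO)=0$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n_\grp(\calO)\geq2i_\grp(B)+3$;
\item $n_\grp(\calO)=2i_\grp(B)+1$, $\abs{\grk_\grp}=5$, and $A_\grp$ is split;
\item $n_\grp(\calO)=2i_\grp(B)+1$, $\abs{\grk_\grp}=3$, and $A_\grp$ is a division algebra.
\end{enumerate}
\item In that case $B$ optimally selects exactly half of the spinor genera in $\scrG$, and for all $\calO',\calO''\in\scrG$ we have
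\[
\Delta(B,\calO'')=\rho(\calO'',\calO')|_K+\Delta(B,\calO')\quad\text{in }\Gal(K/F)=\Z/2\Z.
\]
\end{enumerate}
\end{thm}

\section{Quaternion Bass orders}\label{sec:bass}

An order is \emph{Gorenstein} if its dual lattice for the trace form is a projective module over it, and \emph{Bass} if all orders containing it are Gorenstein. Both properties pass to completions.

In this section $F$ is a finite extension of $\Q_p$ with uniformizer $\pi$, and subscripts $\grp$ are omitted. We quote the following fact.

\begin{thm}[{\cite[Proposition~1.11]{Brz90}, \cite[Theorem~1.1]{CSV}}]\label{thm:basic}
An order in $A$ is Bass if and only if it contains the maximal order $O_L$ of some semisimple quadratic $F$-subalgebra $L$ of $A$.
\end{thm}

Put $U_0=O_F^\times$ and $U_r=1+\grp^r$ for $r\geq1$. Let $K/F$ be a quadratic field extension with discriminant $\grp^\delta$. We recall from \cite{Ser} that $\Nm(K^\times)$ is the kernel of a nontrivial character $\chi\colon F^\times\to\{\pm1\}$, that $\chi$ determines $K$, and that $\delta$ is the least $r$ with $\chi(U_r)=1$. If $K/F$ is unramified, then $\delta=0$ and $\chi=(-1)^\nu$. If it is ramified and $F$ is nondyadic, then $\delta=1$ and $\chi$ induces the quadratic character of $\grk^\times$. If it is ramified and $F$ is dyadic, then $\delta\geq2$.

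For a quadratic subfield $K\subset A$ we can write $A=K\oplus Kj$, where $jx=\bar xj$ for $x\in K$ and $b:=j^2\in F^\times$. Any nonzero element of $Kj$ can serve as $j$. We have
\[
\Tr(x+zj)=\Tr(x),\qquad\Nr(x+zj)=\Nm(x)-b\Nm(z)\qquad(x,z\in K),
\]
and $A$ is split if and only if $\chi(b)=1$.

Only orders satisfying
\begin{equation}\label{eq:normalizer}
\chi(\Nr(g))=1\quad\text{for all }g\in\calN(\calO)
\end{equation}
matter for selectivity. Testing this condition on a few elements $g$ is enough to find their shape.

\begin{lem}\label{lem:form}
Let $\calO$ be a Bass order satisfying \eqref{eq:normalizer}. Then either $K/F$ is unramified and $\calO\simeq\left[\begin{smallmatrix}O_F&O_F\\ \grp^n&O_F\end{smallmatrix}\right]$ for some $n\geq0$, or one can choose the embedding $K\subset A$ and the element $j$ so that
\begin{equation}\label{eq:form}
\calO=O_K\oplus O_Kj,\qquad\nu(b)\geq\delta,\qquad\chi(-b)=1.
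\end{equation}
\end{lem}

\begin{proof}
Take $O_L\subset\calO$ as in Theorem~\ref{thm:basic}, with $L$ split or unramified if possible. If $L$ is split, its idempotents decompose $\calO$ into the stated matrix form. Then $\Nr(\calO^\times)=O_F^\times$, so $K/F$ is unramified by \eqref{eq:normalizer}.

Now let $L$ be a field. We claim that $L^\times$ normalizes $\calO$. If $L/F$ is unramified, this holds because $L^\times=F^\times O_L^\times$. If $L/F$ is ramified, then by our choice of $L$ no quadratic suborder $O_F[y]$ of $\calO$ has unit discriminant, so
\begin{equation}\label{eq:disc}
\Tr(y)^2\equiv4\Nr(y)\pmod{\grp}\qquad\text{for all }y\in\calO.
\end{equation}
Let $\varpi$ be a uniformizer of $L$. For $y\in\calO$, \eqref{eq:disc} gives $\Tr(\varpi y)\in\grp$, whence $\varpi y=\Tr(\varpi y)-\bar y\bar\varpi\in\calO\varpi$. Thus $\varpi\calO\varpi^{-1}\subseteq\calO$, with equality since the discriminants agree. This proves the claim. By \eqref{eq:normalizer} we get $\Nm(L^\times)\subseteq\Nm(K^\times)$, so we may identify $L$ with $K$.

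The left $O_K$-module $\calO/O_K$ is torsion-free of rank one, so $\calO=O_K\oplus O_K(c+j)$ for suitable $c\in K$ and $j$. We show that $c\in O_K$. If $K/F$ is unramified, this follows from $\Tr(O_Kc)\subseteq\Tr(\calO)\subseteq O_F$. If $K/F$ is ramified, we first check that
\begin{equation}\label{eq:square}
y^2\in\grp^\delta\qquad\text{for all }y\in\calO\cap Kj.
\end{equation}
For nondyadic $F$ this is a case of \eqref{eq:disc}. For dyadic $F$, a counterexample multiplied by a power of $\varpi$ gives one with $\nu(y^2)=\delta-1\geq1$. The elements $1+ay$ with $a\in O_F$ are then units of $\calO$. Their norms $1-a^2y^2$ cover $U_{\delta-1}/U_\delta$, as every element of $\grk$ is a square. This contradicts \eqref{eq:normalizer} and proves \eqref{eq:square}. If now $c\notin O_K$, then $y:=c^{-1}j=c^{-1}(c+j)-1$ lies in $\calO$, and \eqref{eq:square} gives $\Nr(c+j)=\Nm(c)(1-y^2)\notin O_F$, which is absurd.

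Hence $\calO=O_K\oplus O_Kj$. The bound $\nu(b)\geq\delta$ is clear if $\delta=0$ and follows from \eqref{eq:square} otherwise. Lastly $j$ normalizes $\calO$, so $\chi(-b)=\chi(\Nr(j))=1$.
\end{proof}

The two summands in \eqref{eq:form} are orthogonal for the trace form and have discriminants $\grp^\delta$ and $b^2\grp^\delta$. Therefore
\begin{equation}\label{eq:level}
n(\calO)=\delta+\nu(b)\geq2\delta.
\end{equation}
If $K/F$ is ramified, then $b\in\grp$, so the nonunits of $\calO$ form the ideal $\varpi O_K\oplus O_Kj$, and $e(\calO)=0$.

\section{The proof of the main theorem}\label{sec:proof}

\subsection{Step (I): reduction to local signs}\label{sec:step1}
Let $F$ be a number field again, and fix an embedding $K\subset A$. Let $\chi_\grp\colon F_\grp^\times\to\{\pm1\}$ be the character with kernel $\Nm(K_\grp^\times)$; it is trivial if $\grp$ splits in $K$. By the Skolem--Noether theorem, every embedding $\varphi\colon K_\grp\to A_\grp$ has the form $a\mapsto gag^{-1}$, with $g$ unique up to a factor in $K_\grp^\times$. Define
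\[
\sgn(\varphi):=\chi_\grp(\Nr(g)),\qquad S_\grp=S(B_\grp,\calO_\grp):=\{\sgn(\varphi)\mid\varphi\in\Emb(B_\grp,\calO_\grp)\}.
\]
Changing the reference embedding $K_\grp\subset A_\grp$ multiplies all signs by one constant. So $\abs{S_\grp}$ can be computed with any reference embedding.

\begin{prop}\label{prop:global}
Let $\scrG$ be the genus of any order $\calO$ with $\Emb(B_\grp,\calO_\grp)\neq\emptyset$ for all $\grp$. Then $B$ is optimally spinor selective for $\scrG$ if and only if $K\subseteq\Sigma$ and $\abs{S_\grp}=1$ for all $\grp$. In that case part \textup{(II)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Put $X_\grp=\{x\in A_\grp^\times\mid K_\grp\cap x\calO_\grp x^{-1}=B_\grp\}$, so that $S_\grp=\chi_\grp(\Nr(X_\grp))$. Each $X_\grp$ is nonempty and almost all contain $1$, so $X:=\wh A^\times\cap\prod_\grp X_\grp$ is nonempty. By Skolem--Noether, the members of $\scrG$ into which $B$ embeds optimally are the $A^\times$-conjugates of the orders $\calO_x$ with $x\in X$. Hence
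\[
\Delta(B,\calO')=1\iff\rho(\calO,\calO')\in T:=\art(\Nr(X)).
\]
We have $\wh K^\times X=X$, and $\art(\Nm(\wh K^\times))=\Gal(\Sigma/\Sigma\cap K)$ by the compatibility of Artin maps with norms. So $T$ is a nonempty union of cosets of this subgroup. If $K\not\subseteq\Sigma$, then $T=\Gal(\Sigma/F)$ and $B$ is not selective. If $K\subseteq\Sigma$, then $T$ is the full preimage of
\[
\Bigl\{\prod\nolimits_\grp\chi_\grp(\Nr(x_\grp))\Bigm|x\in X\Bigr\}\subseteq\{\pm1\}=\Gal(K/F).
\]
Any one component of $x$ can be varied freely in $X_\grp$, so this set is a singleton if and only if every $S_\grp$ is. When that happens $T$ is a single coset of $\Gal(\Sigma/K)$, which is assertion (II).
\end{proof}

If $K\subseteq\Sigma$, then \eqref{eq:normalizer} holds at every prime, since $\art$ kills $\Nr(\calN(\calO_\grp))$. At primes split in $K$ we have $S_\grp=\{1\}$. It remains to find $\abs{S_\grp}$ for the orders in Lemma~\ref{lem:form}.

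\subsection{Step (II): the sign formula}\label{sec:step2}
We return to the local notation of \S\ref{sec:bass}. For $r\in\Z$ define a subset of $\{\pm1\}$, depending only on $K/F$, by
\[
V_r:=\{\chi(s)\mid s\in F\smallsetminus\{0,1\},\ \chi(s)=\chi(1-s),\ \nu(s(1-s))=r\}.
\]

\begin{prop}\label{prop:sign}
Let $\calO$ be as in \eqref{eq:form}. Put $i=i(B)$ and $m=n(\calO)-2\delta-2i$. Then
\[
S(B,\calO)=\begin{cases}V_m\cup V_{m+1}&\text{if }i\geq1,\\ \{1\}\cup\bigcup_{r\geq m}V_r&\text{if }i=0.\end{cases}
\]
In the second case $m\geq0$.
\end{prop}

\begin{proof}
Write $O_K=O_F[\omega]$, and put $\beta=\pi^i\omega$ and $\theta=\beta-\bar\beta$. Then $B=O_F[\beta]$ and $\nu(\Nm(\theta))=\delta+2i$. An embedding $\varphi\colon K\to A$ amounts to an element $y=\varphi(\beta)$ with the same trace and norm as $\beta$. The elements with the correct trace are
\[
y=\bar\beta+s\theta+zj\qquad(s\in F,\ z\in K).
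\]
Since $\Tr(\beta\theta)=\theta^2=-\Nm(\theta)$, we have $\Nr(y)=\Nm(\beta)-s(1-s)\Nm(\theta)-b\Nm(z)$. So embeddings correspond to the solutions $(s,z)$ of
\begin{equation}\label{eq:key}
s(1-s)=-b\Nm(z/\theta).
\end{equation}
As $\chi(-b)=1$, a given $s\neq0,1$ occurs in a solution if and only if $\chi(s)=\chi(1-s)$.

\emph{The sign.} Put $g=y-\bar\beta=s\theta+zj$. The relation $y^2-y(\beta+\bar\beta)+\bar\beta\beta=0$ says that $yg=g\beta$, and \eqref{eq:key} gives
\[
\Nr(g)=s^2\Nm(\theta)-b\Nm(z)=s\Nm(\theta).
\]
Thus $\sgn(\varphi)=\chi(s)$ if $z\neq0$. If $z=0$, then $s\in\{0,1\}$ and $\varphi$ is conjugation by $j$ or by $1$, so its sign is $1$.

\emph{Optimality.} An element $x+zj$ with norm in $O_F$ lies in $\calO$ if and only if $z\in O_K$, because $\Nm(x)=\Nr(x+zj)+b\Nm(z)$. Now $\varphi$ is optimal exactly when $y\in\calO$ and, in case $i\geq1$, the integral element $y/\pi$ is not in $\calO$. This means $\nu(\Nm(z))\in\{0,1\}$ if $i\geq1$, and $0\leq\nu(\Nm(z))\leq\infty$ if $i=0$.

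By \eqref{eq:key} and \eqref{eq:level}, $\nu(s(1-s))=m+\nu(\Nm(z))$, and the formula follows. The last assertion is the inequality in \eqref{eq:level}.
\end{proof}

\subsection{Step (III): reading off the signs}\label{sec:step3}
Suppose that $\nu(s(1-s))=r$. If $r\geq0$, then the valuations of $s$ and $1-s$ are $0$ and $r$ in some order. If $r<0$, then both are $r/2$. In particular $V_{-1}=\emptyset$.

\begin{lem}\label{lem:inert}
If $K/F$ is unramified and $\calO$ is a Bass order satisfying \eqref{eq:normalizer}, then $\abs{S(B,\calO)}\leq1$.
\end{lem}

\begin{proof}
As $\chi=(-1)^\nu$, the set $V_r$ is empty for odd $r$. For even $r$ it lies in $\{1\}$ if $r\geq0$ and in $\{(-1)^{r/2}\}$ if $r<0$. By Proposition~\ref{prop:sign}, this settles the orders of the form \eqref{eq:form}. One of them is $\calR=\Mat_2(O_F)\simeq\End_{O_F}(O_K)$, with $j$ the Galois involution and $b=1$.

By Lemma~\ref{lem:form}, the remaining orders are $\calO=\calR\cap w\calR w^{-1}$, where $w=\left[\begin{smallmatrix}0&1\\ \pi^n&0\end{smallmatrix}\right]$ normalizes $\calO$. The orders of $K$ form a chain, so for $\varphi\in\Emb(B,\calO)$ one of $\varphi$ and $w^{-1}\varphi w$ lies in $\Emb(B,\calR)$. Their signs agree by \eqref{eq:normalizer}. Hence $S(B,\calO)\subseteq S(B,\calR)$.
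\end{proof}

\begin{lem}\label{lem:ramified}
Let $K/F$ be ramified.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $r>0$, then $V_r=\chi(U_r\smallsetminus U_{r+1})$. In particular $V_r=\{1\}$ for $r\geq\delta$.
\item If $r<0$, then $V_r=-V_r$.
\item If $F$ is nondyadic, then $-1\in V_0$, while $1\in V_0$ if and only if $\abs\grk>5$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $u\in U_{\delta-1}$ with $\chi(u)=-1$. For nonzero $t\in\grp$, the substitution $t\mapsto ut$ reverses $\chi(t)$ and preserves $\nu(t)$. It also preserves $\chi(1-t)$, because $ut\equiv t\pmod{\grp^\delta}$.

(1) By the symmetry $s\leftrightarrow1-s$ we may take $\nu(s)=r$, so that $1-s$ ranges over $U_r\smallsetminus U_{r+1}$. The substitution with $t=s$ lets us arrange $\chi(s)=\chi(1-s)$ without changing $\chi(1-s)$.

(2) Take $t=1/s$. The condition $\chi(s)=\chi(1-s)$ reads $\chi(t-1)=1$. The substitution preserves it and reverses $\chi(s)$.

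(3) The set $\grk\smallsetminus\{0,1\}$ has more nonsquares than squares. So its involution $s\mapsto1-s$ sends some nonsquare to a nonsquare, and $-1\in V_0$. Next, $1\in V_0$ means that $1$ is a sum of two nonzero squares in $\grk$. This fails in $\mathbb{F}_3$ and $\mathbb{F}_5$. If $\abs\grk>5$, there is $a\in\grk^\times$ with $a^4\neq1$, and
\[
1=\Bigl(\frac{2a}{1+a^2}\Bigr)^2+\Bigl(\frac{1-a^2}{1+a^2}\Bigr)^2.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:global} and Lemma~\ref{lem:inert}, we may assume that $K\subseteq\Sigma$, and we must decide whether $\abs{S_\grp}=1$ at each prime $\grp$ ramified in $K$. At such a prime $\calO_\grp$ has the form \eqref{eq:form}, so $e_\grp(\calO)=0$ and $n:=n_\grp(\calO)\geq2\delta$. A dyadic $\grp$ would have $n\geq4$, against \eqref{eq:dyadic}. Thus the primes ramified in $K$ are exactly those named in (I).

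At each of them $\delta=1$ and $m=n-2i-2$, where $i=i_\grp(B)$. Recall that $S_\grp\neq\emptyset$, and that $m<0$ forces $i\geq1$. Proposition~\ref{prop:sign} and Lemma~\ref{lem:ramified} give the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
n&m&\text{signs}&\text{is }\abs{S_\grp}=1\text{?}\\ \hline
\geq2i+3&\geq1&S_\grp=\{1\}&\text{yes}\\ \hline
2i+2&0&S_\grp\supseteq V_0\cup V_1=\{\pm1\}&\text{no}\\ \hline
2i+1&-1&S_\grp=V_0&\text{iff }\abs{\grk_\grp}\in\{3,5\}\\ \hline
\leq2i&\leq-2&S_\grp=-S_\grp&\text{no}\\ \hline
\end{array}
\]
Finally $\chi(b)=\chi(-1)$, so $A_\grp$ is automatically split if $\abs{\grk_\grp}=5$ and a division algebra if $\abs{\grk_\grp}=3$. Hence $\abs{S_\grp}=1$ exactly in cases (i)--(iii).
\end{proof}

\section{The dyadic primes and an example}\label{sec:dyadic}

Hypothesis \eqref{eq:dyadic} was used only in the last proof. To dispense with it, we need only find $V_0$ for dyadic fields. Let $\delta_\grp$ be the exponent of $\grp$ in the discriminant of $K/F$.

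\begin{thm}\label{thm:all}
Let $\scrG$ be the genus of any Bass order $\calO$, and assume that $\Emb(B_\grp,\calO_\grp)\neq\emptyset$ for all $\grp$. Then $B$ is optimally spinor selective for $\scrG$ if and only if $K\subseteq\Sigma_\scrG$ and each finite prime $\grp$ ramified in $K$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n_\grp(\calO)\geq2i_\grp(B)+3\delta_\grp$;
\item $n_\grp(\calO)=2i_\grp(B)+1$ and $\abs{\grk_\grp}\in\{3,5\}$;
\item $n_\grp(\calO)=2i_\grp(B)+4$, $i_\grp(B)\geq1$, and $\abs{\grk_\grp}=\delta_\grp=2$.
\end{enumerate}
In that case part \textup{(II)} of Theorem~\ref{thm:main} holds.
\end{thm}

\begin{proof}
By \S\ref{sec:proof}, we may assume that $K\subseteq\Sigma$, and only the dyadic primes ramified in $K$ remain. We work locally at one of them, so $\delta\geq2$ and $\calO$ has the form \eqref{eq:form}.

If $\abs\grk=2$, then $s$ and $1-s$ cannot both be units, so $V_0=\emptyset$. Otherwise fix $s$ with both units. The map $\psi(\varepsilon)=\chi(1+\varepsilon)$ is a nontrivial additive character of $\grp^{\delta-1}$. Replacing $s$ by $s+\varepsilon$, with $\varepsilon\in\grp^{\delta-1}$, multiplies $\chi(s)$ by $\psi(\varepsilon/s)$ and $\chi(1-s)$ by $\psi(-\varepsilon/(1-s))$. These two characters of $\varepsilon$ are nontrivial, and so is their quotient $\psi(\varepsilon/(s-s^2))$. Hence all four pairs of signs occur, and $V_0=\{\pm1\}$.

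Together with Lemma~\ref{lem:ramified}, this shows the following. For $r\geq\delta$ we have $V_r=\{1\}$. The set $V_{\delta-1}$ contains $-1$, and is a singleton if and only if $\abs\grk=2$. For $r\leq\delta-2$ we have $V_r=-V_r$, and $V_r\neq\emptyset$ if moreover $r>0$.

Now apply Proposition~\ref{prop:sign} to $S=S(B,\calO)$. If $m\geq\delta$, then $S=\{1\}$; this is (a). If $m=\delta-1$, or if $m<\delta$ and $i=0$, then $S\supseteq V_{\delta-1}\cup V_\delta=\{\pm1\}$. If $m\leq\delta-2$ and $i\geq1$, then $\abs S=1$ means that $\abs{V_{m+1}}=1$ and $V_m=\emptyset$. The first condition says that $m=\delta-2$ and $\abs\grk=2$, and the second then says that $m=0$. This is (c).
\end{proof}

\begin{ex}
Case (c) does occur. Take $F=\Q$, $K=\Q(\sqrt{-1})$ and $\calO=O_K\oplus O_Kj$ with $j^2=-16$. For odd $p$ we have $\calO_p\simeq\Mat_2(\Z_p)$, so \eqref{eq:normalizer} holds there. At $p=2$ we have $\delta=2$ and $n=6$, and Proposition~\ref{prop:sign} gives
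\[
S_2=\{1\},\quad\{-1\},\quad\{\pm1\}\qquad\text{for}\qquad B=O_K,\quad\Z+2O_K,\quad\Z+4O_K,
\]
respectively. (In the last case, $s=1/2$ shows that $V_{-2}\neq\emptyset$.) Conjugation by an element of $\calN(\calO_2)$ is an optimal embedding of $O_{K_2}$, so the first equality yields \eqref{eq:normalizer} at $2$. Since $\prod_p\chi_p$ is also trivial on $\Nr(A^\times)=\Q_{>0}$, we get $K\subseteq\Sigma$. For all three orders $S_p=\{1\}$ at odd $p$. Thus $O_K$ and $\Z+2O_K$ optimally select complementary halves of the spinor genera, while $\Z+4O_K$ selects all of them.
\end{ex}

\end{document}
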